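\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\fr}{\mathfrak}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vf}{\mathbf f}
\newcommand{\vw}{\mathbf w}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Einstein metrics on flag manifolds with four summands]{An elementary count of invariant Einstein metrics on flag manifolds with four isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arvanitoyeorgos and Chrysikos counted invariant Einstein metrics on generalized flag manifolds with four isotropy summands. We prove their main theorem by hand, with no numerical solution of polynomial systems and no count of complex solutions. We also determine the isometry classes of these metrics by means of harmonic $2$-forms, which corrects one clause of the theorem.
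\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric_g=e\cdot g$ for a constant $e$. For invariant metrics on a compact homogeneous space this is a system of algebraic equations, whose solutions are the critical points of the scalar curvature at fixed volume (\cite{Be}, \cite{WZ}). Usually the hard part is to show that a list of solutions is complete.

A {\it generalized flag manifold} is a space $M=G/K$, where $G$ is compact, connected and (in this paper) simple, and $K$ is the centralizer of a torus. The case of three isotropy summands was settled in \cite{Kim} and \cite{Arv}. The case of four was studied by Arvanitoyeorgos and Chrysikos \cite{AC}. Their main result, Theorem B, concerns the spaces of Table 1, for which we keep their numbering. In the table, metrics are counted up to scale, and the number of isometry classes is given in brackets.

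\begin{center}\small
\begin{tabular}{|rl|c|c|}
\hline
 & $M=G/K$ & K\"ahler & non-K\"ahler\\
\hline\hline
(1)&$F_4/SU(3)\times SU(2)\times U(1)$&1&2 [2]\\
(2)&$E_7/SU(4)\times SU(3)\times SU(2)\times U(1)$&1&2 [2]\\
(3)&$E_8/SU(7)\times SU(2)\times U(1)$&1&2 [2]\\
(4)&$E_8/SO(10)\times SU(3)\times U(1)$&1&4 [4]\\
\hline
(5)&$E_6/SU(5)\times U(1)^2$&4 [2]&4 [4]\\
(6)&$E_7/SO(10)\times U(1)^2$&4 [2]&4 [4]\\
(7)&$SO(2\ell+1)/U(1)^2\times SO(2\ell-3)$, $\ell\ge3$&4 [1]&4 [3]\\
(8)&$SO(2\ell)/U(1)^2\times SO(2\ell-4)$, $\ell\ge4$&4 [1]&4 [3]\\
(11)&$SO(4p)/U(p)\times U(p)$, $2\le p\le6$&4 [1]&4 [3]\\
 &$SO(4p)/U(p)\times U(p)$, $p\ge7$&4 [1]&2 [2]\\
(12)&$Sp(2p)/U(p)\times U(p)$, $p\ge1$&4 [1]&2 [1]\\
\hline
\end{tabular}

\smallskip
{\sc Table 1.} Invariant Einstein metrics.
\end{center}

The proof in \cite{AC} finds the structure constants from K\"ahler--Einstein metrics and twistor fibrations. It solves the equations of the six exceptional spaces numerically. For the classical spaces it deduces completeness from Graev's count of complex solutions by Newton polytopes \cite{Gr1}. Isometry is examined with scale invariants and the classification of invariant complex structures. Later work completed the two remaining families $SO(2\ell)/U(p)\times U(\ell-p)$ and $Sp(\ell)/U(p)\times U(\ell-p)$ by symbolic computation (\cite{ACS1}, \cite{ACS2}, \cite{ACS3}). Lauret and Will \cite{LW} computed numerically the Hessian of the scalar curvature at the known metrics on (1)--(4). We know of no earlier proof by hand that the lists for (1)--(4) are complete.

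The paper is organized as follows. Section 1 recalls the Ricci tensor. In Section 2 one identity for root strings gives all structure constants, and puts (1)--(4) into a one-parameter family. Section 3 identifies the K\"ahler metrics. In Section 4, the longest, we count the solutions for (1)--(4) without finding them. Two of the three equations define a curve, and elementary inequalities fix the direction in which the third can cross zero along it. In Section 5 one factorization handles all the other spaces. Section 6 treats isometries. Together they prove the following.

\medskip
{\sc Theorem A.} {\it For each space of Table 1, the numbers of K\"ahler and non-K\"ahler $G$-invariant Einstein metrics, and of their isometry classes, are exactly those shown. For (7), (8), (11) and (12) the metrics are given explicitly in Theorem \ref{thmII}.}
\medskip

This contains Theorem B of the arXiv version of \cite{AC}, apart from one clause which is false. On (7) and (8), two of the four non-K\"ahler metrics are isometric. The values of $\ell$ that we omit are not lost cases. For $\ell=2$ the space (7) is (12) with $p=1$, and for $\ell=3$ the space (8) has six summands. That all four K\"ahler--Einstein metrics on (11) and (12) are isometric is already noted in \cite{ACS1}.

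\section{The Ricci tensor}

Let $B$ be the Killing form of $\fr g$, and let $\fr g=\fr k\oplus\fr m_1\oplus\dots\oplus\fr m_4$, where the $\fr m_i$ are inequivalent irreducible $K$-modules of dimensions $d_i$. An invariant metric $g=(x_1,\dots,x_4)$ equals $-x_iB$ on $\fr m_i$. Let $[ijk]$ be the squared norm, with respect to $-B$, of the component $\fr m_i\otimes\fr m_j\to\fr m_k$ of the bracket. It is symmetric in $i,j,k$. By \cite{WZ} and \cite{PS}, the scalar curvature $S$ and the Ricci eigenvalue $r_k$ on $\fr m_k$ are given by
\begin{equation}\label{ric}
S=\frac12\sum_i\frac{d_i}{x_i}-\frac14\sum_{i,j,k}[ijk]\frac{x_k}{x_ix_j},\qquad d_kr_k=-x_k\frac{\partial S}{\partial x_k}.
\end{equation}
We put $\rho_k=2r_k$. The Einstein equation is $\rho_1=\rho_2=\rho_3=\rho_4$.

\section{Structure constants of generalized flag manifolds}

Let $\sqrt{-1}\,\fr t$ be the center of $\fr k$. The {\it $\fr t$-roots} are the nonzero restrictions of roots to $\fr t$, which we identify with orthogonal projections. The summand $\fr m_i$ corresponds to a pair $\pm\xi_i$ of $\fr t$-roots, and exactly $d_i/2$ roots restrict to $\xi_i$ (\cite{AP}). In particular $B|_{\fr t}=\sum d_i\xi_i^2$. In the next lemma we index by $\fr t$-roots, and a symbol is zero if one of its entries is not a $\fr t$-root. The proof is the usual argument for root strings (cf.\ \cite{Ko} for strings of $\fr t$-roots).

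\begin{lemma}\label{string}
If $\xi\ne\pm\eta$, then $[\xi,\eta,\eta-\xi]-[\xi,\eta,\eta+\xi]=\frac12d_\xi d_\eta(\xi,\eta)$.
\end{lemma}

\begin{proof}
In a Weyl basis $N_{\alpha,\beta}^2=\frac12q(p+1)(\alpha,\alpha)$, where $\beta-p\alpha,\dots,\beta+q\alpha$ is the $\alpha$-string through $\beta$ (\cite[Ch.~III, \S5]{Hel}). Hence $N_{-\alpha,\beta}^2-N_{\alpha,\beta}^2=(\alpha,\beta)$. Sum this over the roots $\alpha,\beta$ restricting to $\xi,\eta$. On the left, $2\sum N_{\pm\alpha,\beta}^2=[\xi,\eta,\eta\pm\xi]$. On the right, $\sum\alpha$ is fixed by the Weyl group of $K$, so it equals $\frac12d_\xi\xi$. Likewise $\sum\beta=\frac12d_\eta\eta$.
\end{proof}

\subsection{Type I}
The spaces (1)--(4) are obtained by deleting a simple root with coefficient $4$ in the highest root, so $\xi_k=k\xi_1$. Counting roots gives, respectively,
\[
(d_1,\dots,d_4)=(12,18,4,6),\ (48,36,16,6),\ (84,70,28,14),\ (96,60,32,6).
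\]
Each of these has the form
\[
\kappa\,(12s,\,6,\,4s,\,3t),\qquad s=1-t,\qquad t=\tfrac23,\ \tfrac13,\ \tfrac25,\ \tfrac15 ,
\]
and $(\xi_1,\xi_1)^{-1}=\sum k^2d_k=72\kappa$. Lemma \ref{string}, applied to the pairs of indices $(3,4)$, $(2,4)$, $(2,3)$, $(1,2)$, gives all the nonzero constants:
\begin{equation}\label{cI}
[134]=st\kappa,\qquad[224]=t\kappa,\qquad[123]=s\kappa,\qquad[112]=2s\kappa .
\end{equation}

\subsection{Type II}
For the other spaces the $\fr t$-roots have the pattern $B_2$. We number them so that $\xi_2=\frac12(\xi_4-\xi_1)$ and $\xi_3=\frac12(\xi_4+\xi_1)$. In the standard coordinates $h_1,h_2$ on $\fr t$, the pair $\xi_1,\xi_4$ is $h_1\mp h_2$ for (7), (8), and $2h_1,2h_2$ for (11), (12). In all cases $d_2=d_3=:n$. Put
\[
\mu=\frac{2d_1}{n+2d_1},\qquad\nu=\frac{2d_4}{n+2d_4}.
\]
\[
\begin{array}{|l|c|c|c|c|c|}
\hline
 &d_1&n&d_4&\mu&\nu\\ \hline
(5)&2&20&10&1/6&1/2\\
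(6)&2&32&20&1/9&5/9\\
(7),(8),\ G=SO(m)&2&2(m-4)&2&2/(m-2)&\mu\\
(11)&p(p-1)&2p^2&p(p-1)&(p-1)/(2p-1)&\mu\\
(12)&p(p+1)&2p^2&p(p+1)&(p+1)/(2p+1)&\mu\\ \hline
\end{array}
\]
Since $B|_{\fr t}=(d_1+\frac n2)\xi_1^2+(d_4+\frac n2)\xi_4^2$, we have $\xi_1\perp\xi_4$ and $(\xi_i,\xi_3)=1/(n+2d_i)$ for $i=1,4$. By Lemma \ref{string} the nonzero constants are
\begin{equation}\label{cII}
[123]=n\mu/4,\qquad[234]=n\nu/4 .
\end{equation}

\section{K\"ahler metrics}

We use two standard facts (\cite{AP}, \cite[Ch.~8]{Be}). First, the closed invariant $2$-forms are the forms $\omega_H(X,Y)=B(\sqrt{-1}H,[X,Y])$ with $H\in\fr t$, and $H\mapsto[\omega_H]$ is an isomorphism $\fr t\to H^2(M,\mathbb R)$. Second, a metric with $x_i=|\xi_i(H)|$ for all $i$ is K\"ahler.

Since $G$ is connected, harmonic forms of an invariant metric $g$ are invariant. So the harmonic $2$-forms are exactly the $\omega_H$, whatever $g$ is. Relative to $g$, the characteristic polynomial of $\omega_H$ is
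\begin{equation}\label{char}
\prod_i\big(\tau^2+\xi_i(H)^2/x_i^2\big)^{d_i/2}.
\end{equation}
A K\"ahler form is harmonic and has eigenvalues $\pm\sqrt{-1}$. Hence $g$ is K\"ahler for some complex structure if and only if $x_i=|\xi_i(H)|$ for some $H$. In Type I this means that $g$ is a multiple of $(1,2,3,4)$. In Type II it means that $\{x_1,x_4\}=\{|x_2-x_3|,\,x_2+x_3\}$.

\section{Einstein metrics on the spaces of Type I}

\subsection{The Einstein equation}
Write $g=(1,x,y,z)$, $q=z/x$ and $c=1+t/q$. Throughout, an inequality that is affine in $t$ need only be checked at $t=\frac15$ and $t=\frac23$. By \eqref{ric} and \eqref{cI},
\begin{align*}
12\rho_1&=12-2x-\frac cx\Big(y-\frac1y\Big)-\frac{x+tz}y,\\
6\rho_2&=\frac{4+2t-s(y+1/y)}x-\frac{tz}{x^2}+sx\Big(1+\frac1y\Big),\\
4\rho_3&=\frac4y+\frac cx\Big(y-\frac1y\Big)-\frac{x+tz}y,\\
6\rho_4&=\frac{4-2s(y+1/y)}z+\frac z{x^2}+\frac{2sz}y .
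\end{align*}
If $y=1$, then $6(\rho_3-\rho_1)=-tz\neq0$. So the Einstein equation is $F=N=P=0$, where
\begin{align*}
F&=6qxy(\rho_4-\rho_2)=sqx^2(2q-1-y)-(2-q)U,\\
N&=\frac{6y(\rho_3-\rho_1)}{y-1}=x-6+\frac{2(1+y)}x+t\Big(\frac{2(1+y)}z-\frac z{y-1}\Big),\\
P&=6xy(4\rho_2-3\rho_1-\rho_3)=ax^2-6(3y+1)x+b,
\end{align*}
and
\begin{gather*}
U=s(y-1)^2+\big((1+t)q-2t\big)y,\\
a=(7-4t)(1+y)+3tq,\qquad b=4y(2+4t-tq)-4s(y-1)^2 .
\end{gather*}
We use $(x,q,y)$ as coordinates. At $x=2$ we have $P=4(3-y)(s(1+y)+tq)$. As $a>4(1+y)$, for $y<3$ the function $P$ increases on $x\ge2$. Thus
\begin{equation}\label{x2}
\text{every solution with $y<3$ has $x<2$.}
\end{equation}

If $U>0$, then $F=0$ forces $q$ to lie between $\frac{1+y}2$ and $2$, strictly unless $y=3$. For $y<3$ the equation then reads
\[
x^2=X(q,y):=\frac{2-q}{sq}\cdot\frac U{2q-1-y},\qquad \frac{1+y}2<q<2 .
\]
At $q=\frac{1+y}2$ we have $U>0$. This is clear for $t=0$, and for $t=\frac23$ the value is $(7y^2-7y+2)/6$. So the second factor of $X$ is positive and decreases in $q$. Hence $X$ decreases from $\infty$ to $0$, and $F=0$ defines a smooth function $q(x,y)$, with
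\begin{equation}\label{theta}
\frac{\partial\log X}{\partial\log q}\le-\frac2{2-q},\qquad 0<\theta:=-\frac{\partial\log q}{\partial\log x}\le2-q,\qquad F_q>0 .
\end{equation}

\subsection{A counting principle}
We write tangent vectors in the coordinates $\log x_1,\dots,\log x_4$. By \eqref{ric}, the form $Q(\vw,\vw')=\sum d_kw_k\,d\rho_k(\vw')$ is $-2$ times the Hessian of $S$, so it is symmetric. The space $V=\{\sum d_kw_k=0\}$ has the basis
\[
\vf=(0,-t,0,2),\qquad\vv=(-1,0,3,0),\qquad\vu=(-3,8s,-3,0).
\]
At a solution, $Q(\vf,\cdot)$, $Q(\vv,\cdot)$, $Q(\vu,\cdot)$ are positive multiples of $dF$, $(y-1)\,dN$, $dP$. Call a solution a {\it saddle} if $Q|_V$ is positive definite on some plane and negative on some vector.

At a saddle $\det Q|_V<0$. So the Jacobian $\partial(F,N,P)/\partial(x,q,y)$ is nonzero, and its sign depends only on the sign of $y-1$. Suppose that two of the equations define $(x,q)$ as a function of $y$ on an interval not containing $1$, with nonzero Jacobian in $(x,q)$. Along this curve, the derivative of the third function is the quotient of the two Jacobians, up to a fixed sign. A function cannot cross zero twice in succession in the same direction. Therefore
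\begin{equation}\label{count}
\text{if all solutions on the curve are saddles, there is at most one.}
\end{equation}

Let $\lambda$ be the common value of the $\rho_k$ at a solution, and let $d=\sum d_k=(9+13s)\kappa$. As the $\rho_k$ are homogeneous of degree $-1$, the value of $Q$ on $\mathbf e_k-\frac{d_k}d(1,1,1,1)\in V$ is $d_k(x_k\partial_k\rho_k+\lambda d_k/d)$. So $Q|_V$ has a negative vector if, for some $k$,
\begin{equation}\label{neg}
\partial(x_k\rho_k)/\partial x_k<\lambda(1-d_k/d).
\end{equation}

\subsection{Solutions with $U>0$}

\begin{prop}\label{p1}
The only solution with $U>0$ and $y\ge3$ is $g=(1,2,3,4)$.
\end{prop}

\begin{proof}
Here $2\le q\le\frac{1+y}2$. Fix $q$ and $y$. For $x\ge\frac{1+y}2$ the function $P$ strictly increases, since $4(1+y)^2>6(3y+1)$. At $x=\frac{1+y}2$,
\[
P=\tfrac14(y-3)\big[(7-4t)(1+y)^2-24y+tq(3y-1)\big]\ge\tfrac1{12}(y-3)(13y^2-34y+9).
\]
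Put $e=(1+y)/x$. Then $eN=2ce^2-6e+(1+y)(1-\frac{tq}{y-1})$ strictly increases for $e\ge2$. At $e=2$,
\[
eN\ge y-3+t\Big(\frac{16}{1+y}-\frac{(1+y)^2}{2(y-1)}\Big)=s(y-3)+\frac{t(y-3)^3}{2(y^2-1)}.
\]
So $P=N=0$ only if $y=3$ and $x=q=2$, which is a solution.
\end{proof}

\begin{prop}\label{p2}
There is exactly one solution with $U>0$ and $1<y<3$.
\end{prop}

\begin{proof}
{\it The curve.} Fix $y$ and let $q=q(x,y)$. Since $q>1$, \eqref{theta} shows that $z$ increases with $x$. So $N$ has negative $x$-derivative on $(0,2]$, and $N\to\infty$ as $x\to0$. Put $x_0=(3y+1)/5$ and $q_0=1+y/3$. Since $1<q_0<2$,
\[
X(q_0,y)=\frac{U}{sq_0}\ge\frac{(y-1)^2}2+y\ge\frac{(3y+1)^2}{20}>x_0^2 .
\]
Hence $q>q_0$ for $x\le x_0$. Replacing $z$ by $q_0x_0$ in $N$ gives, at $x=x_0$,
\[
N<\frac{3-y}{15(3y+1)}\Big[t\,\frac{9y^3+87y^2-71y-153}{(y-1)(y+3)}-3(9y-7)\Big]<0 .
\]
The last step is clear for $t=0$. For $t=\frac23$ it reads $256-188h+114h^2+63h^3>0$, where $h=y-1$. By \eqref{x2}, all our solutions therefore lie on one curve $F=N=0$, parametrized by $y\in(1,3)$, on which $x<x_0$ and $q>q_0$. We shall use the following constants, where $y_*=\max\{1,(5x_*-1)/3\}$.
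\[
\begin{array}{|c|cccc|}
\hline
t&1/5&1/3&2/5&2/3\\ \hline
x_*&3/4&1&11/10&3/2\\
y_*&1&4/3&3/2&13/6\\
m=2(9+s)/(9+13s)&98/97&58/53&8/7&7/5\\ \hline
\end{array}
\]

{\it On the curve, $x\ge x_*$ implies $P<0$.} We have $P_q=t(3x^2-4y)<0$, because $3x_0^2<4y$. So $P$ is less than its value at $q=q_0$, which is
\[
\bar P(x,y)=\big(7-t+(7-3t)y\big)x^2-6(3y+1)x-(4-\tfrac83t)y^2+(16+4t)y-4s .
\]
For $y\ge1$ we have $\bar P_y\le(7-3t)x^2-18x+8+\frac{28}3t$. This is negative at $x_*$ and at $2$, hence between them. So it suffices to check $\bar P<0$ after lowering $y$ until $y=1$ or $x=x_0(y)$. If $y$ reaches $1$ first, then $t=\frac15$ and $\frac34\le x<\frac45$, and $\bar P=\frac{66}5x^2-24x+\frac{152}{15}<0$. Otherwise $y_*\le y<3$ and
\[
25\bar P=-(3-y)\big[63y^2-76y+41-t(27y^2+\tfrac{124}3y+33)\big].
\]
In all four cases the bracket exceeds $5$ at $y_*$ and increases from there.

{\it Existence.} At $y=3$ we have $q=2$ and $xN=(x-2)(sx-4-2t)$, which is positive at $x_*$. So for $y$ near $3$ the curve has $x>x_*$, and $P<0$. As $y\to1$ we have $N\to-\infty$ for each fixed $x$. So $x\to0$ on the curve, and $P>0$ for $y$ near $1$. By \eqref{count} it remains to show that each solution is a saddle.

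{\it A negative vector.} With $k=1$ and $\lambda=\rho_2$, condition \eqref{neg} is
\[
2yx^2+2c<m\big[y(4+2t-tq)-s(1+y^2)+s(1+y)x^2\big].
\]
Since $myt(2-q)\ge t(2-q)/q=2c-2-t$, it suffices that
\[
T(x,y)=m\big[4y-s(1+y^2)+s(1+y)x^2\big]-2yx^2-2-t>0 .
\]
This function decreases in $x$ and is concave in $y$, and we know that $x<\min\{x_*,x_0\}$. For $t\le\frac25$, substitution shows that $T>0$ at $(x_*,1)$ and $(x_*,3)$. For $t=\frac23$ it shows that $T>0$ at $(\frac{11}{10},1)$, $(\frac32,\frac32)$ and $(\frac32,3)$. This is enough, because $x_0\le\frac{11}{10}$ when $y\le\frac32$.

{\it A positive plane.} Let $\vw=\vv+\frac32\vf$, $\varepsilon=1-\frac32t\geq0$ and $\gamma=4-\varepsilon>3$. Along $\vw$, the logarithms of $x,y,z,q$ have derivatives $\varepsilon,4,4,\gamma$. Since $x<z<2x$ and $8y-2\varepsilon(1+y)\ge4+6t$,
\begin{align*}
dN(\vf)&=-tx+\frac{2t(1+y)}x-\frac{4t(1+y)}z-\frac{2tz}{y-1}<0,\\
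dN(\vw)&=\varepsilon x+\frac{8y-2\varepsilon(1+y)}x-\frac{8t}z+\frac{4tz}{(y-1)^2}>0 .
\end{align*}
With $W=U/y$, the equation $F=0$ gives
\[
\frac{dF(\vw)}{sqx^2}=\gamma(1+y)-4y+(2q-1-y)\Big[\frac{2\gamma}{2-q}+\varepsilon-\frac{dW(\vw)}W\Big].
\]
This is positive. Indeed $\gamma(1+y)>4y$, while $q>\frac43$ gives $\frac2{2-q}>3$ and $2(1+t)q-6t\ge\frac43s$, so that
\[
3\gamma W-dW(\vw)=\gamma\Big[\frac{3s(y-1)^2}y+2(1+t)q-6t\Big]-4s\Big(y-\frac1y\Big)\ge s\Big(5y+\frac{13}y-14\Big)>0 .
\]
Thus $Q(\vv,\vf)<0$, $Q(\vv,\vv)>\frac32|Q(\vv,\vf)|$ and $\frac32Q(\vf,\vf)>|Q(\vv,\vf)|$. Hence $Q$ is positive definite on the span of $\vv$ and $\vf$.
\end{proof}

\begin{prop}\label{p3}
There is exactly one solution with $U>0$ and $y<1$.
\end{prop}

\begin{proof}
{\it The curve.} We may replace $P$ by $P-(3y+1)xN=2(Ax^2-C)$ without changing the Jacobian at solutions. Here
\begin{align*}
A&=2y+3-2t(1+y)+tq\,\frac{1-3y}{1-y},\\
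C&=5y^2-4y+3+t\Big[2qy+\frac{(3y+1)(y+1)}q-2(1+y)^2\Big].
\end{align*}
From $2qy+4y/q\ge5y$ we get $C>0$. For $q>\frac{1+y}2$ we have $(qC)_q\ge5y^2-4y+3-2t(1+y)>0$. Where $A>0$ we have $A_q/A\le\frac25$. By \eqref{theta}, $\log(XA/C)$ then has $q$-derivative at most $\frac25-\frac1{2-q}<0$.

At $q=\frac{1+y}2$, the function $(1-y)A$ is a concave quadratic in $y$, positive on $[0,\frac13]$ and negative at $1$. Let $y_1\in(\frac13,1)$ be its zero. For $y\ge y_1$ we have $A<0$ for all larger $q$, so there is no solution. For $0\le y<y_1$, the ratio $XA/C$ decreases from $\infty$ to $0$ on the part of $(\frac{1+y}2,2)$ where $A>0$. So $F=Ax^2-C=0$ defines a curve over $[0,y_1)$. At $y=0$ it has $x=q=1$ and $N=3t-3<0$. As $y\to y_1$ we have $A\to0$, so $x\to\infty$ and $N\to\infty$. Hence a solution exists. It remains to show that each solution is a saddle.

{\it A negative vector.} If $y\ge\frac13$, then $Q(\vv,\vv)<0$, because
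\[
dN(\vv)=x+\frac{2c(3y-1)}x+\frac{tz(3y+1)}{(1-y)^2}>0 .
\]
If $y<\frac13$, take $k=3$ in \eqref{neg}, with $(9+9s)\lambda=12s\rho_1+6\rho_2+3t\rho_4$. The condition becomes
\[
c\big[\tfrac12(9+17s)y-2\big]<2+2t-\tfrac12tq+sx(12-x).
\]
The left side is less than $\frac16(1+2t)(14-17t)<3$. The right side exceeds $3$, since $\frac13<x<2$ by $N=0$ and \eqref{x2}.

{\it A positive plane.} We first note that $x^2>y$. Indeed, by the AM--GM inequality and $3y+1\ge9y(1-y)$,
\begin{align*}
C-yA&=3y^2-7y+3+t(1+y)\Big[\frac{3y+1}q+\frac{qy}{1-y}-2\Big]\\
&\ge3y^2-7y+3+t(1+y)(6y-2)>0 .
\end{align*}
The plane $dy=0$ is spanned by $\vu$ and $\vf$, and $dF(\vf)=(2+t-t\theta)qF_q>0$. Let $\vw$ be the vector in this plane with $d\log x=1$ and $d\log q=-\theta$. It is $Q$-orthogonal to $\vf$, and its $\vu$-coefficient has the sign of $2+t-t\theta$. So we need $dP(\vw)>0$. Put $\sigma=1+\frac{tq}{1-y}$. Using $P=0$, then $N=0$, and finally $\theta q\le1$, we get
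\begin{align*}
dP(\vw)&=(3y+1)\big(\sigma x^2+2c(1+y)\big)-2b-\theta tq(3x^2-4y)\\
&\ge D+\big((3y+1)\sigma-3t\big)(x^2-y)\ \ge\ D+4\min\{0,\,3y-\tfrac23\},
\end{align*}
where
\[
D=17y^2-23y+10+t\Big[\frac{qy(3y+1)}{1-y}+\frac{(3y+1)(1-y)}q+8qy+\frac{(3y+1)^2}q-8(1+y)^2\Big].
\]
By AM--GM, the first four terms in the bracket sum to at least $(2+4\sqrt2)(3y+1)\sqrt y\ge26y$. Hence $D\ge17y^2-23y+10-t(8y^2-10y+8)$. If $y<\frac25$, this gives
\[
D\ge\tfrac73(2-5y)(1-y)>\max\{0,\tfrac83-12y\}.
\]
If $y\ge\frac25$, then $t\ne\frac23$, because $N+6\ge2\sqrt{2(1+y)}\,(1+t/\sqrt{1-y})$. So $t\le\frac25$ and $5D\ge69y^2-95y+34>0$. In both cases $dP(\vw)>0$.
\end{proof}

\subsection{Solutions with $U\le0$}

\begin{prop}\label{p4}
There is no solution with $U\le0$ if $t\ge\frac13$. If $t=\frac15$ there are exactly two, and they have $y<3$ and $q<2$.
\end{prop}

\begin{proof}
Note that $U\le0$ gives $q\le2t/(1+t)$.

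{\it Case $y<1$.} It suffices to show that $P+xN+8U>0$. This expression equals
\begin{multline*}
\big(8-4t+(7-4t)y\big)x^2-6(3y+2)x+2+10y+4s(1-y)^2\\
+\Big[tqx^2\frac{4-3y}{1-y}+\frac{2t(1-y)}q\Big]+\Big[4(2+t)qy+\frac{4ty}q\Big].
\end{multline*}
By AM--GM and $4-3y\ge(2-y)^2$, the first bracket is at least $\frac{14}5tx(2-y)$. The second is at least $8y\sqrt{t(2+t)}\ge(3+11t)y$. We obtain a quadratic $k_2x^2-2k_1x+k_0$ that is affine in $t$. Expanding, $k_0k_2-k_1^2$ exceeds $7-6y-9y^2+19y^3$ for $t=\frac15$, and $26y-16y^2$ for $t=\frac23$. Both are positive on $(0,1)$.

{\it Case $y=1+h>1$, $t\ge\frac13$.} Put $\beta=2+4t-tq$. Since $c\ge(3+t)/2$,
\begin{multline*}
P+2hxN\ge\big(14-8t+tq+(9-4t)h\big)x^2-(24+30h)x\\+4\big(\beta+(\beta+3+t)h+\tfrac12(1+3t)h^2\big).
\end{multline*}
The right side is positive if the product of its first and last parentheses exceeds $(6+\frac{15}2h)^2=36+90h+\frac{225}4h^2$. The coefficients of $1,h,h^2$ in that product decrease in $q$. At $q=2t/(1+t)$ they exceed $36$, $97$, $61$ for each of $t=\frac13,\frac25,\frac23$. So there is no solution.

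{\it Case $y=1+h>1$, $t=\frac15$.} We show that $P$ is a small perturbation of a quadratic in $x$. Since $q\le\frac13$, the equation $F=0$ gives
\[
\frac94\ge2y-4h^2=4qx^2\,\frac{1+y-2q}{2-q}+6qy\ge z\Big(\frac{16x}5+\frac6x\Big),
\]
so $z<\frac4{15}$. The equation $N=0$ reads
\[
h=H:=\frac z{5\Delta},\qquad\Delta=x-6+\frac{2(1+y)}x+\omega,\qquad\omega=\frac{2(1+y)}{5z}>3 .
\]
Thus $\Delta>1$ and $h<\frac1{18}$. Finally,
\[
5P=62x^2-120x+56+E,\qquad E=q(3x^2-4y)+h(31x^2-90x+56-16h)>-2 .
\]
So all solutions lie over the rectangle $\frac23\le x\le\frac43$, $0\le h\le\frac1{18}$. There $E<1$, $|E_x|<3$, $|E_q|<3$ and $|E_y|\le12$.

Over the rectangle, the quadratic
\[
f=\tfrac52F=(4x^2+3y)q^2-\big(2x^2(1+y)+7y-2h^2\big)q+2y-4h^2
\]
has exactly one root $q(x,y)\in(0,\frac13)$, and $U<0$ at this root. For $0\le q\le\frac13$ we have $-f_q>5$, $|f_y|\le2$ and $0\le-xf_x\le-2qf_q$. Hence
\[
|q_x|\le1,\qquad|q_y|\le\tfrac25,\qquad|z_x|\le\tfrac13,\qquad|z_y|\le\tfrac8{15}.
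\]
Also $\Delta$ exceeds each of $\frac43$, $\frac\omega3$ and $\frac{2(1+y)}{3x}$. So $H$, as a function of $x,y,z$, satisfies
\[
H<0.04,\qquad|H_x|<0.18,\qquad|H_y|<0.12,\qquad|H_z|<0.6 .
\]
After substituting $z(x,y)$, its derivatives in $x$ and $y$ are at most $0.38$ and $0.44$ in absolute value. Therefore $h=H$ defines a single curve over $\frac23\le x\le\frac43$. On it $|y'|<0.7$, $|q'|<1.3$ and $|E'|<16$.

At a zero of $P$ on this curve, $(124x-120)^2=512-248E>16^2$. So $P'$ has the sign of $x-\frac{30}{31}$ there. As $P$ is positive at both ends and negative at $\frac{30}{31}$, it has exactly two zeros.
\end{proof}

Propositions \ref{p1}--\ref{p4} and \eqref{x2} give the following.

\begin{theorem}\label{thmI}
Up to scale, the spaces (1), (2), (3) have exactly three invariant Einstein metrics, and (4) has exactly five. One is the K\"ahler metric $(1,2,3,4)$. The others satisfy $x_k<kx_1$ for $k=2,3,4$.
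\end{theorem}

\section{Einstein metrics on the spaces of Type II}

\subsection{The Einstein equation}
Scale the metric so that $g=(a,1-\delta,1+\delta,b)$ with $|\delta|<1$. By \eqref{ric} and \eqref{cII},
\begin{gather*}
2(1-\delta^2)\rho_1=(1-\mu)a+\frac{2\mu-2(2-\mu)\delta^2}a,\\
(1-\delta^2)(\rho_2+\rho_3)=2-\frac{\mu a+\nu b}2,\qquad
(1-\delta^2)(\rho_3-\rho_2)=2\delta\Big(\frac\mu a+\frac\nu b-1\Big),
\end{gather*}
and $\rho_4$ is obtained from $\rho_1$ by replacing $a,\mu$ with $b,\nu$. The factorization of $\rho_3-\rho_2$ is also the starting point of \cite{ACS1}. The Einstein equation is thus $\delta(\mu/a+\nu/b-1)=0$ together with
\begin{equation}\label{II}
\begin{aligned}
(2-\mu)(a^2-4\delta^2)&=4(a-\mu)-\nu ab,\\
(2-\nu)(b^2-4\delta^2)&=4(b-\nu)-\mu ab .
\end{aligned}
\end{equation}

\subsection{The solutions}

\begin{theorem}\label{thmII}
Each space of Type II in Table 1 has exactly four invariant K\"ahler--Einstein metrics, up to scale:
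\[
a=\frac{2\mu}{2-\nu},\ b=2,\ \delta=\pm\frac a2;\qquad\qquad a=2,\ b=\frac{2\nu}{2-\mu},\ \delta=\pm\frac b2 .
\]
The non-K\"ahler invariant Einstein metrics are the following.
\begin{enumerate}
\item[(a)] On (5) and (6): four metrics with $\delta=0$.
\item[(b)] On (7), (8) and (11): the two metrics with $\delta=0$ and $a=b=1\pm\sqrt{1-2\mu}$.
\item[(c)] On (7), (8), and on (11) for $p\le6$: also the two metrics with $\delta=0$, $a+b=4/(2-\mu)$ and $ab=2\mu/(1-\mu)$.
\item[(d)] On (12): the two metrics with $a=b=2\mu$ and $\delta^2=\mu(2\mu-1)/(2-\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Case $\delta\ne0$.} Then $\nu a=(a-\mu)b$ and $\mu b=(b-\nu)a$, and \eqref{II} becomes
\begin{equation}\label{fac}
4+4\delta^2-a^2-b^2=\frac{(2-a)(4-b^2)}{2-\mu}=\frac{(2-b)(4-a^2)}{2-\nu}.
\end{equation}
If $a=2$ or $b=2$, we obtain the first four metrics. Otherwise $2+a=k(2-\nu)$ and $2+b=k(2-\mu)$ for some $k>0$. The first equation of \eqref{II} then gives
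\[
a^2-4\delta^2=k(a-\mu)(2-b)=k\big((2-\nu)a-2\mu\big)=a(2+a)-2k\mu .
\]
So $2\delta^2=k\mu-a$, and likewise $2\delta^2=k\nu-b$. Hence $1=\mu/a+\nu/b>2/k$. Adding the two expressions, we get $2\delta^2=2-k(2-\mu-\nu)$. This forces $\mu+\nu>1$, which holds only for (12). There $\mu=\nu$, so $a=b=2\mu$, and \eqref{fac} gives (d), with $0<\delta^2<1$.

{\it Case $\delta=0$, $\mu=\nu$.} Divide the equations \eqref{II} by $a$ and $b$ and subtract. This gives $(a-b)\big((1-\mu)ab-2\mu\big)=0$. If $a=b$, then $a^2-2a+2\mu=0$. This yields (b) when $\mu<\frac12$, and nothing on (12). Otherwise we get the equations in (c). They have solutions with $a\ne b$ exactly when $\mu^3-4\mu^2+6\mu-2<0$. This cubic is increasing, and it changes sign between $\frac5{11}$ and $\frac6{13}$. These are the values of $\mu$ on (11) for $p=6$ and $p=7$. On (7) and (8) we have $\mu\le\frac25$.

{\it Case $\delta=0$, spaces (5) and (6).} The first equation gives $\nu b=4-(2-\mu)a-4\mu/a$. As $a$ runs from $2\mu/(2-\mu)$ to $2$, this concave function $b$ starts at $0$, equals $3$ at $a=1$, and returns to $0$. The second equation is
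\[
(2-\nu)b^2+(\mu a-4)b+4\nu=0 .
\]
Its left side is positive when $b=0$ or $b=2$. When $b=1$ it is less than $2\mu+3\nu-2<0$. So it changes sign four times. Multiplied by $a^2$ it is a quartic in $a$, so there are no other solutions.

By Section 3, exactly the first four metrics are K\"ahler.
\end{proof}

\section{The isometry problem}

Let $\phi:(M,g)\to(M,g')$ be an isometry between invariant metrics. It pulls back harmonic forms to harmonic forms. So $\phi^*\omega_H=\omega_{LH}$ for a linear map $L$ of $\fr t$. Since $\phi^*$ is an automorphism of integral cohomology, $\det L=\pm1$. Comparing the factors of \eqref{char}, we find that
\begin{equation}\label{inv}
\{\pm(\xi_i\circ L)/x_i\}=\{\pm\xi_i/x_i'\}
\end{equation}
as multisets, where the $i$-th pair has multiplicity $d_i$.

\begin{prop}\label{isoI}
Two metrics of Theorem \ref{thmI} which are isometric after scaling are proportional.
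\end{prop}

\begin{proof}
Here $L=\pm1$. So the numbers $k/x_k$, with multiplicities $d_k$, form an isometry invariant. For the K\"ahler metric they are all equal. For the other metrics $1/x_1$ is strictly the smallest. In each case the subsets of $\{d_2,d_3,d_4\}$ have distinct sums, so the multiplicity of each remaining value determines the indices at which it occurs. Thus the invariant determines the metric.
\end{proof}

\begin{prop}\label{isoII}
On a space of Type II, exchanging $x_2$ and $x_3$ gives an isometric metric. On (7), (8), (11) and (12), so does exchanging $x_1$ and $x_4$. Except on (12) with $p=1$, isometric invariant metrics differ only by these exchanges.
\end{prop}

\begin{proof}
An automorphism of the root system that preserves $\fr t$ comes from an automorphism of $(\fr g,\fr k)$. It therefore gives a diffeomorphism of $M$ that permutes the summands as it permutes the pairs $\pm\xi_i$. In the classical cases, signed permutations of the coordinates induce all signed permutations of $h_1,h_2$, and these give both exchanges. On (5) and (6) only one root restricts to $\xi_1$, so that root is orthogonal to the roots of $K$ and equals $\xi_1$. The reflection in it fixes $\xi_4$ and exchanges $\xi_2$ with $\xi_3$.

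Conversely, by \eqref{inv} the transpose of $L$ permutes the four lines $\mathbb R\xi_i$ and preserves the numbers $d_i$. Outside the excepted case, $n\ne d_1,d_4$. So it permutes the two lines through $\xi_2,\xi_3$, and also the two lines through $\xi_3\pm\xi_2$. As $\det L=\pm1$, it is a signed permutation of $\xi_2,\xi_3$. Now \eqref{inv} says that $g'$ is the corresponding permutation of $g$. The indices $1$ and $4$ can be exchanged only if $d_1=d_4$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorems \ref{thmI} and \ref{thmII} give the numbers of metrics, and Proposition \ref{isoI} gives the isometry classes in Type I. In Type II the two exchanges preserve our normalization, and they act by $\delta\mapsto-\delta$ and $a\leftrightarrow b$. On (5) and (6) the K\"ahler metrics form two pairs, and the four metrics (a) are pairwise non-isometric. On the classical spaces the K\"ahler metrics form one class, the metrics (b) form two classes, and the metrics (c) and (d) form one class each. The excepted case causes no difficulty, since a K\"ahler metric is not isometric to a non-K\"ahler one.
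\end{proof}

\end{document}
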